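\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\colim}{colim}

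\begin{document}

\title{Leading terms and Frobenius on Witt flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cass--Louren\c{c}o that based
Bott--Samelson--Demazure--Hansen varieties, among them the small Demazure
varieties over the Witt affine flag variety, are asymptotically globally
$+$-regular. The splittings are written down on the open cell and verified by
inspecting one leading term, so that inversion of adjunction is not needed.
Independently, we reprove the characterization of Cohen--Macaulay and
$\varphi$-rational perfect schemes by perverse $\Fp$-sheaves, using neither a
Riemann--Hilbert correspondence nor tight closure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a reductive group over a complete discretely valued field $F$ whose residue
field $k$ is perfect of characteristic $p>0$. Its affine Schubert varieties are
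perfections of projective $k$-varieties, and their singularities govern the
behavior of \'etale $\Fp$-sheaves on the affine flag variety. Cass and
Louren\c{c}o \cite{CL25} studied these singularities through the absolute
Frobenius $\varphi$, in a way that includes fields $F$ of characteristic $0$.

Our aim is to simplify their proofs. The main result is Theorem
\ref{thm:BSDH}, together with its special case Theorem \ref{thm:Demazure}. It is
proved in Sections \ref{sec:criterion} and \ref{sec:BSDH}, which can be read on
their own. Section \ref{sec:perverse} gives a separate proof of the remaining
theorem of their introduction. We discuss the three statements in the order in
which they appear there.

\subsection{The constant sheaf mod $p$}
A perfect scheme is Cohen--Macaulay if each local ring $(R,\frakm)$ has
$H^i_\frakm(R)=0$ for $i<\dim R$. It is $\varphi$-rational if moreover each
$H^{\dim R}_\frakm(R)$ is simple over the twisted polynomial ring $R[\varphi]$.

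\begin{theorem}[{\cite{BBL+23}, \cite[Theorem 1.1]{CL25}}]\label{thm:perverse}
Let $X$ be the perfection of a connected $k$-scheme of finite type and of
dimension $d$. The complex $\Fp[d]$ is perverse if and only if $X$ is
Cohen--Macaulay. It is a simple perverse sheaf if and only if $X$ is
$\varphi$-rational.
\end{theorem}

Both of the cited proofs pass through the Riemann--Hilbert correspondence of
Bhatt--Lurie. The one in \cite{CL25} also uses the finite length theorems of
Lyubeznik and Blickle--B\"ockle, parameter test modules, and several results on
$\varphi$-nilpotent rings. We show instead that the conditions on both sides are
detected by the socles of the modules $H^i_\frakm(R)$. The main tools are the
Artin--Schreier sequence and local duality. This is close in spirit to
Hartshorne--Speiser \cite[\S2]{HS77}, who compared \'etale depth with Frobenius
depth, and our socles play the role of their stable parts. An earlier form of
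the second assertion, for unit Frobenius modules, is due to Blickle--Bondu
\cite{BB05}.

\subsection{Towers of projective lines}
A Bott--Samelson--Demazure--Hansen (BSDH) variety is a tower
$X=X_n\to\dots\to X_0=\Spec k$ of Zariski locally trivial $\bbP^1$-bundles, each
with a chosen section. The sections pull back to divisors $D_1,\dots,D_n$ on
$X$, whose sum $\partial X$ has simple normal crossings. They meet in a single
point, the origin, and each $C_i=\bigcap_{j\neq i}D_j$ is a projective line. By
a \emph{theta divisor} we mean an effective $\bbQ$-divisor that avoids the
origin and has degree $1$ on every $C_i$. One calls $X$ \emph{based} if it has a
theta divisor.

\begin{theorem}[{\cite[Theorem 1.2]{CL25}}]\label{thm:BSDH}
Let $\theta$ be a theta divisor on a BSDH $k$-variety $X$. Then
$(X,\partial X+\theta)$ is asymptotically globally $+$-regular. That is,
$(X,\Delta)$ is globally $+$-regular for every $\epsilon>0$ and every
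$\bbQ$-divisor $\Delta$ with $0\le\Delta\le(1-\epsilon)(\partial X+\theta)$.
These pairs are also globally $\varphi$-regular.
\end{theorem}

The proof in \cite{CL25}, which is the only one we know in this generality,
climbs the tower by inversion of adjunction \cite[Theorem 7.2]{BMP+23}. It thus
depends on Kodaira vanishing for absolute integral closures, on a pure variant
of $+$-regularity, and on a perturbation of the boundary into the ample cone.
Global $\varphi$-regularity is deduced afterwards. We use none of these steps.

Our argument runs as follows. The complement of $\partial X$ is an affine space.
If $m\theta$ is integral, its equation there is a polynomial $P$ with leading
term $(t_1\cdots t_n)^m$. Given a nonzero polynomial $g$ and a large power $q$
of $p$, we form a product
\[
h=(\text{monomial of bounded degree})\cdot g\cdot P^a
\]
with leading monomial $(t_1\cdots t_n)^{q-1}$. It defines a splitting on the
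affine space. The first two factors contribute bounded poles along $\partial X$,
whereas the zeros contributed by $P^a$ grow like $q$. So the splitting extends
to $X$ and vanishes along $\partial X+\theta$ to almost the full order.

The closest earlier arguments are the splitting criterion of Mehta--Ramanathan
\cite{MR85}, its use by Lauritzen--Raben-Pedersen--Thomsen \cite{LRPT06} to
prove that classical Bott--Samelson varieties are globally $\varphi$-regular,
and the leading term versions of the criterion in \cite{LMP98} and
\cite[\S1.4]{Knu09}. In particular, recognizing a splitting from its leading
term is an idea we take from there. Those splittings are pure powers of one
section, which in our situation would require $m\mid q-1$. This fails when $p$
divides $m$, as may well happen for a divisor descended from a perfect scheme.
The monomial factor removes this restriction, and at the same time makes room
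for an arbitrary $g$.

\subsection{Affine Demazure varieties}
Let $k$ be algebraically closed and let $\mathcal G$ be a parahoric model of our
group, with loop group $\mathsf G$ and positive loop group $\mathsf P$. Consider
a Schubert variety $\mathsf S_w\subset\mathsf G/\mathsf P$ on which $\mathsf P$
acts through the mod $p$ fiber of $\mathcal G$. This is no condition if $F$ has
characteristic $p$. The Demazure variety of a reduced word $s_\bullet$ for $w$
then has a canonical deperfection $\mathsf S^{\can}_{s_\bullet}$, which is a
BSDH variety; see Section \ref{sec:flags}.

\begin{theorem}[{\cite[Theorem 1.4]{CL25}}]\label{thm:Demazure}
In this situation $\mathsf S^{\can}_{s_\bullet}$ is based, and
$(\mathsf S^{\can}_{s_\bullet},\partial\mathsf S^{\can}_{s_\bullet}+\theta)$ is
asymptotically globally $+$-regular for every theta divisor $\theta$.
\end{theorem}

\subsection{Conventions}
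The field $k$ is always perfect, and $q=p^e$. On a smooth $k$-variety $W$, the
Cartier operator $T$ and its iterates are $\calO_W$-linear maps
$T^e\colon\varphi^e_*\omega_W\to\omega_W$. If $t_1,\dots,t_n$ are \'etale
coordinates and $dt=dt_1\wedge\dots\wedge dt_n$, then the monomials $t^a$ with
$0\le a_i<q$ form a basis of $\varphi^e_*\calO_W$, and for these
\begin{equation}\label{eq:cartier}
T^e(t^a\,dt)=
\begin{cases}
dt&\text{if }a_1=\dots=a_n=q-1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
See \cite[\S1.3]{BK05}.

\section{Perverse \texorpdfstring{$\Fp$}{Fp}-sheaves and socles}
\label{sec:perverse}

In this section $X=X_0^{\pf}$, where $X_0$ is a connected reduced $k$-scheme of
finite type and dimension $d$. For $x\in X$ we write $(R,\frakm,\kappa)$ and
$(R_0,\frakm_0,\kappa_0)$ for the local rings of $X$ and $X_0$. Put
$c(x)=\dim R$ and $\delta(x)=\dim\overline{\{x\}}$. Then $c(x)+\delta(x)\le d$,
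with equality if $x$ lies on a component of dimension $d$. We will compare the
groups
\[
H^i_x=H^i_\frakm(R)=\colim_\varphi H^i_{\frakm_0}(R_0),\qquad
V^i_x=\{h\in H^i_x:\frakm h=0\},\qquad
E^i_x=H^i_{\bar x}(\Spec R^{\sh},\Fp).
\]
The last one is \'etale cohomology with support in the closed point $\bar x$ of
the strict henselization. As $R$ is perfect, $\varphi$ is bijective on $H^i_x$
and on its socle $V^i_x$.

A complex $K$ of \'etale $\Fp$-sheaves lies in ${}^pD^{\le0}$ if each stalk
$K_{\bar x}$ sits in degrees $\le-\delta(x)$. It lies in ${}^pD^{\ge0}$ if it is
bounded below and each $R\Gamma_{\bar x}(\Spec R^{\sh},K)$ sits in degrees
$\ge-\delta(x)$. Gabber proved that this is a t-structure, and that perverse
subquotients of constructible perverse sheaves are constructible
\cite[Theorem 10.4, Corollary 12.4]{Gab04}. By definition, $\Fp[d]$ is perverse
if and only if $E^i_x=0$ whenever $i+\delta(x)<d$.

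\subsection{Socles of local cohomology}
We begin with a way of finding elements in the socle.

\begin{lemma}\label{lem:socle}
A $\varphi$-stable subset of $H^i_x$ that is killed by a power of $\frakm_0$ is
contained in $V^i_x$.
\end{lemma}

\begin{proof}
Let $h$ lie in the subset and let $a\in\frakm$. For large $e$, the element $a^q$
lies in the given power of $\frakm_0$. Thus $\varphi^e(ah)=a^q\varphi^e(h)=0$,
and so $ah=0$.
\end{proof}

\begin{lemma}\label{lem:AS}
If $H^{i-1}_x=0$, then $\dim_{\Fp}E^i_x=\dim_\kappa V^i_x$.
\end{lemma}

\begin{proof}
A high power of $\varphi$ moves any finite $\kappa$-independent subset of
$V^i_x$ to an independent subset of the socle of the image of
$H^i_{\frakm_0}(R_0)$. This image is an Artinian $R_0$-module, so $V^i_x$ is
finite-dimensional.

By flat base change, the local cohomology of $R^{\sh}=R\otimes_{R_0}R_0^{\sh}$ is
$\tilde H^j=H^j_x\otimes_{R_0}R_0^{\sh}$. Since $\tilde H^{i-1}=0$, the
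Artin--Schreier sequence identifies $E^i_x$ with the $\varphi$-fixed vectors of
$\tilde H^i$. These are killed by $\frakm$, by the proof of Lemma
\ref{lem:socle}. Writing $[\,\cdot\,]$ for the submodule killed by an ideal,
flatness gives
$\tilde H^i[\frakm_0]=H^i_x[\frakm_0]\otimes_{\kappa_0}\kappa_0^{\mathrm{sep}}$.
Expanding in a basis of $\kappa_0^{\mathrm{sep}}$ over $\kappa_0$, we get
\[
\tilde H^i[\frakm]=V^i_x\otimes_{\kappa_0}\kappa_0^{\mathrm{sep}}
=V^i_x\otimes_\kappa\bar\kappa .
\]
Finally, a finite-dimensional $\bar\kappa$-vector space with a bijective
$p$-linear endomorphism has a basis of fixed vectors \cite[\S14]{Mum70}, and
then all fixed vectors lie in the $\Fp$-span of that basis.
\end{proof}

\subsection{Cartier modules}
A Cartier module over a ring $A$ is a module $M$ with a linear map
$T\colon\varphi_*M\to M$. The images $T^eM$ are submodules, and $M$ is nilpotent
if one of them is zero.

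Let $\Spec A\subset X_0$ be open, and let $\omega_A^\bullet$ be its dualizing
complex relative to $k$. The trace of Frobenius makes each
$M_s=H^{-s}(\omega^\bullet_A)$ a finitely generated Cartier module. If $A$ is a
domain of dimension $d$, then $M_d$ is torsion-free of rank one, and on the
smooth locus it is the module of top forms with the operator \eqref{eq:cartier}.
For $x\in\Spec A$, put $\hat M_s=M_s\otimes_A\hat R_0$. As $\varphi$ is finite,
$\varphi^e_*\hat R_0=\varphi^e_*A\otimes_A\hat R_0$. Hence $\hat M_s$ is a
Cartier module and $T^e\hat M_s=\hat R_0\cdot T^eM_s$.

We use local duality in the following form, see \cite[Tag 0AAK]{Sta} and
\cite[\S5]{BB11}. The modules $\hat M_s$ and $H^{s-\delta(x)}_{\frakm_0}(R_0)$
are Matlis dual, and $T$ is dual to $\varphi$. Thus Cartier quotients $Q$ of the
former correspond to $\varphi$-stable submodules $N$ of the latter, and $T^eQ$
is dual to $N/\ker(\varphi^e|_N)$.

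\begin{lemma}\label{lem:detect}
If a Cartier quotient $Q$ of $M_s$ is not nilpotent, then
$V^{s-\delta(y)}_y\ne0$ for some point $y$ in the support of $Q$.
\end{lemma}

\begin{proof}
The supports of the $T^eQ$ form a decreasing chain of nonempty closed sets. It
stabilizes, and we take $y$ to be a generic point of its limit. Then $(T^eQ)_y$
is nonzero and of finite length for all large $e$. Let $N$ be the Matlis dual of
$Q_y$. The quotients $N/\ker(\varphi^e|_N)$ are likewise nonzero and of finite
length for large $e$, so they stabilize. Their stable value is the image of $N$
in $H^{s-\delta(y)}_y$. This image is $\varphi$-stable, so it lies in the socle
by Lemma \ref{lem:socle}.
\end{proof}

\subsection{Cohen--Macaulayness}
We can now prove the first half of Theorem \ref{thm:perverse}.

\begin{theorem}\label{thm:CM}
The scheme $X$ is Cohen--Macaulay if and only if $\Fp[d]$ is perverse. In that
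case $X$ is equidimensional.
\end{theorem}

\begin{proof}
Let $s$ be the least value of $i+\delta(x)$ over all pairs with $H^i_x\ne0$. By
Lemma \ref{lem:AS}, we have $E^i_x=0$ for $i+\delta(x)<s$. By duality, $M_s$ is
not nilpotent on some affine open. Lemma \ref{lem:detect} gives a point $y$ with
$V^{s-\delta(y)}_y\ne0$, and then $E^{s-\delta(y)}_y\ne0$ by Lemma \ref{lem:AS}
and the minimality of $s$. Therefore $\Fp[d]$ is perverse if and only if
$s\ge d$. This inequality implies that $X$ is Cohen--Macaulay, and the converse
holds if $X$ is equidimensional.

It remains to see that a Cohen--Macaulay $X$ is equidimensional, which is
Hartshorne's connectedness argument. Let $Z$ be the union of the $d$-dimensional
components and $Z'$ the union of the others. If $Z'$ is nonempty, it meets $Z$.
Let $y$ be a generic point of $Z\cap Z'$. Then $\delta(y)\le d-2$, so
$c(y)\ge2$ and $H^0_y=H^1_y=0$. Hence the local ring at $y$ is the ring of
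functions on its punctured spectrum. But $Z$ and $Z'$ disconnect the punctured
spectrum, while a local ring has no nontrivial idempotents.
\end{proof}

\subsection{\texorpdfstring{$\varphi$}{phi}-rationality}
Socles also detect normality.

\begin{lemma}\label{lem:normal}
If $V^1_y=0$ for all $y\in X$, then the normalization of $X_0$ has perfection
$X$. In particular, $X$ is irreducible.
\end{lemma}

\begin{proof}
Let $\Spec A\subset X_0$ be open and let $A'$ be the normalization of $A$.
Suppose that $L=(A')^{\pf}/A^{\pf}$ is nonzero, and let $y$ be a minimal prime
in its support. Then $c(y)>0$, and each element of $L_y$ is killed by a power of
the maximal ideal. That ideal contains a nonzerodivisor on $(A')^{\pf}_y$, so
the connecting map embeds $L_y$ into $H^1_y$, compatibly with $\varphi$. The
image of $A'_y$ in $L_y$ is finitely generated and $\varphi$-stable. It is
nonzero, because $\varphi$ is bijective on $L_y$ and its powers move any element
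into this image. Lemma \ref{lem:socle} now gives $V^1_y\ne0$, a contradiction.
\end{proof}

By Theorem \ref{thm:CM}, both conditions in the second half of Theorem
\ref{thm:perverse} force $X$ to be Cohen--Macaulay. The next result therefore
completes its proof.

\begin{theorem}
If $X$ is Cohen--Macaulay, the following are equivalent.
\begin{enumerate}
\item $X$ is $\varphi$-rational.
\item $V^{c(x)}_x=0$ for all $x$ with $c(x)>0$.
\item The perverse sheaf $K=\Fp[d]$ is simple.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $c(x)=d-\delta(x)$ for all $x$. By Lemma \ref{lem:AS}, we may replace
$V$ by $E$ in (2). Note also that (2) implies the hypothesis of Lemma
\ref{lem:normal}.

$(3)\Rightarrow(2)$. Let $c(x)>0$, and let $\iota\colon Z\to X$ be the closure
of $x$. We have $R\iota^!K\in{}^pD^{\ge0}$. If $G={}^pH^0(R\iota^!K)$ were
nonzero, the adjunction map $\iota_*G\to K$ would be nonzero, hence surjective.
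This is impossible because $Z\neq X$. So $R\iota^!K\in{}^pD^{\ge1}$, and
$E^{c(x)}_x=0$.

$(2)\Rightarrow(3)$. Let $0\to K'\to K\to K''\to0$ be an exact sequence of
perverse sheaves. The scheme $X$ is irreducible, and the generic stalks form a
short exact sequence in degree $-d$ with one-dimensional middle term. By
constructibility, one of $K'$ and $K''$ is thus $\iota_*G$ for a perverse sheaf
$G$ on a proper closed subset $\iota\colon Z\to X$. Now
$\iota^*K\in{}^pD^{\le-1}$ because $\dim Z<d$, and $R\iota^!K\in{}^pD^{\ge1}$ by
(2). Hence $\Hom(K,\iota_*G)=\Hom(\iota_*G,K)=0$, and $G=0$.

$(1)\Rightarrow(2)$. Let $c=c(x)>0$ and let $a\in\frakm_0$ be a nonzerodivisor.
Then $H^c_\frakm(R/aR)=0$ for dimension reasons, so $aH^c_x=H^c_x\ne0$. The
$R[\varphi]$-submodule $V^c_x$ is therefore proper, hence zero.

$(2)\Rightarrow(1)$. By Lemma \ref{lem:normal} we may take $X_0$ to be normal.
Fix a point $x$ in an affine open $\Spec A$, and put $H=H^{c(x)}_x$ and
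$H_0=H^{c(x)}_{\frakm_0}(R_0)$. If $H$ were zero, all local cohomology of $R$
would vanish. The Koszul complex of $R$ on generators of $\frakm_0$ would then
be acyclic, although $\frakm_0R\ne R$. So $H\ne0$.

It suffices to show that every proper $\varphi$-stable submodule
$N_0\subset H_0$ is killed by a power of $\varphi$. Indeed, suppose an
$R[\varphi]$-submodule $N\subset H$ contains some $h\ne0$ and misses some $h'$.
For large $e$, both $\varphi^e(h)$ and $\varphi^e(h')$ come from $H_0$. The
preimage in $H_0$ of the $R[\varphi]$-submodule $\varphi^e(N)$ is then proper,
and no power of $\varphi$ kills it.

Such an $N_0$ is dual to $\hat M_d/W$ for a nonzero Cartier submodule $W$.
Choose $0\ne f\in A$ such that $A[1/f]$ has \'etale coordinates
$t_1,\dots,t_d$. The completion of the excellent normal local ring $R_0$ is a
domain \cite[7.8.3]{EGA}. Hence so is $S=\hat R_0[1/f]$. As $M_d$ embeds in $A$,
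the module $\hat M_d$ embeds in $\hat R_0$ and is torsion-free. So
$W[1/f]=J\,dt$ for a nonzero ideal $J\subset S$. Write $g\in J$ as
$\sum_ag_a^pt^a$ with $0\le a_i<p$. By \eqref{eq:cartier},
\[
g_a\,dt=T\bigl(t_1^{p-1-a_1}\cdots t_d^{p-1-a_d}\,g\,dt\bigr)\in J\,dt .
\]
It follows that $J=J^2$, and so $J=S$ because $S$ is a noetherian domain.

Consequently a power of $f$ kills the image $Q$ of $M_d$ in $\hat M_d/W$. Every
point $y$ in the support of $Q$ thus has $c(y)>0$, and $Q$ is nilpotent by (2)
and Lemma \ref{lem:detect}. So $T^e\hat M_d=\hat R_0\cdot T^eM_d\subset W$ for
some $e$, which means that $\varphi^e$ kills $N_0$.
\end{proof}

\section{Global \texorpdfstring{$+$}{+}-regularity and leading terms}
\label{sec:criterion}

In this section $X$ is a normal integral $k$-scheme of finite type with function
field $k(X)$. For a divisor $D$, we regard $\calO_X(D)$ as a subsheaf of $k(X)$.

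\subsection{Global \texorpdfstring{$+$}{+}-regularity}
We recall the two notions from \cite[Definition 6.1]{BMP+23} and
\cite[Definition 3.1]{SS10}.

\begin{definition}
Let $\Delta$ be an effective $\bbQ$-divisor on $X$.
\begin{enumerate}
\item $(X,\Delta)$ is globally $+$-regular if
$\calO_X\to f_*\calO_Y(\lfloor f^*\Delta\rfloor)$ has an $\calO_X$-linear
retraction for each finite surjection $f\colon Y\to X$ with $Y$ normal and
connected.
\item $(X,\Delta)$ is globally $\varphi$-regular if for each effective divisor
$D$ there is an $e>0$ such that
$\calO_X\to\varphi^e_*\calO_X(\lceil q\Delta\rceil+D)$ has an $\calO_X$-linear
retraction.
\end{enumerate}
\end{definition}

It is customary to write $\lceil(q-1)\Delta\rceil$ in (2), which gives the same
notion since $D$ is arbitrary. A retraction in (2) is the same as an additive
map $\psi\colon k(X)\to k(X)$ with
\begin{equation}\label{eq:psi}
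\psi(u^qz)=u\,\psi(z),\qquad \psi(1)=1,\qquad
\psi\bigl(\calO_X(\lceil q\Delta\rceil+D)\bigr)\subset\calO_X .
\end{equation}
The next lemma is known, see \cite[Lemma 6.14]{BMP+23}, and its argument goes
back to Hochster--Huneke. We include the proof.

\begin{lemma}\label{lem:plus}
A globally $\varphi$-regular pair $(X,\Delta)$ is globally $+$-regular.
\end{lemma}

\begin{proof}
Given $f\colon Y\to X$, choose a $k(X)$-linear map $\lambda\colon k(Y)\to k(X)$
with $\lambda(1)=1$. The sheaf $\lambda(f_*\calO_Y)$ is coherent, so it lies in
$\calO_X(D)$ for some effective divisor $D$. Take $\psi$ as in \eqref{eq:psi}
for this $D$, and set
\[
\rho(y)=\psi(\lambda(y^q)),\qquad y\in k(Y).
\]
This map is $k(X)$-linear and $\rho(1)=1$. Let $y$ be a local section of
$f_*\calO_Y(\lfloor f^*\Delta\rfloor)$. If $u$ is an equation of
$\lceil q\Delta\rceil$ at a point of codimension one, then $uy^q$ lies in the
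stalk of $f_*\calO_Y$ there. Hence $\lambda(y^q)$ is a section of
$\calO_X(\lceil q\Delta\rceil+D)$, and $\rho(y)$ is regular.
\end{proof}

\subsection{A criterion on the open cell}
We order the monomials of $k[t_1,\dots,t_n]$ lexicographically, comparing the
exponents of $t_n$ first, then those of $t_{n-1}$, and so on. The leading term
of a product is the product of the leading terms. The following criterion is the
heart of the paper. It does not require $X$ to be smooth or proper.

\begin{theorem}\label{thm:criterion}
Let $U=\Spec k[t_1,\dots,t_n]$ be an open subscheme of $X$, and view
$\tau=(dt)^{-1}$ as a rational section of $\omega_X^{-1}$. Let $P$ be a
polynomial with leading term $(t_1\cdots t_n)^m$, where $m\ge1$. Assume that
every prime divisor contained in $X\setminus U$ has positive coefficient in
\[
B=\tfrac1m\dv(P\tau^m).
\]
If $0\le\Delta\le(1-\epsilon)B$ for some $\epsilon>0$, then $(X,\Delta)$ is
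globally $\varphi$-regular.
\end{theorem}

\begin{proof}
Note that $B$ is effective. Let $D$ be an effective divisor on $X$. Choose an
equation $g\in k[t_1,\dots,t_n]$ of $D|_U$, scaled to have leading term
$t_1^{b_1}\cdots t_n^{b_n}$, and fix an integer $N\ge0$ bounding all $b_i$. For
each of the $m$ integers $r$ with $N\le r<N+m$, put
\[
g_r=t_1^{r-b_1}\cdots t_n^{r-b_n}\,g .
\]
This polynomial has leading term $(t_1\cdots t_n)^r$, and $\dv(g_r\tau^r)\ge D$
on $U$. There are finitely many prime divisors outside $U$, and $B$ is positive
along each. So there is a constant $\gamma\ge0$ such that
\begin{equation}\label{eq:bounded}
\dv(g_r\tau^r)\ge D-\gamma B\quad\text{on $X$, for all $N\le r<N+m$.}
\end{equation}

Now choose $q>N+m$ with $\epsilon q\ge N+m+\gamma$. Write $q-1=am+r$ with
$N\le r<N+m$, so that $a\geq 0$ and $am\ge q-N-m$. Define $h$ and $\psi$ by
\[
h=g_rP^a,\qquad \psi(z)\,dt=T^e(zh\,dt)\quad\text{for }z\in k(X).
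\]
We check \eqref{eq:psi}. The first condition is the linearity of $T^e$.

The leading term of $h$ is $(t_1\cdots t_n)^{q-1}$. Every other monomial of $h$
is lexicographically smaller, so it has an exponent less than $q-1$ and
contributes nothing to $T^e(h\,dt)$, by \eqref{eq:cartier}. Thus $\psi(1)=1$.

For the last condition, \eqref{eq:bounded} and the choice of $q$ give
\[
\dv(h\tau^{q-1})=amB+\dv(g_r\tau^r)\ge(q-N-m-\gamma)B+D\ge q\Delta+D .
\]
The left side is integral, so it is at least $\lceil q\Delta\rceil+D$. Consider
a point of codimension one. It lies in the smooth locus of $X$, and we let
$\eta=v\,dt$ generate $\omega_X$ there. Then $hv^{q-1}$ is a local equation of
$\dv(h\tau^{q-1})$. If $z$ is a local section of
$\calO_X(\lceil q\Delta\rceil+D)$, then $zhv^{q-1}$ is regular at the point, and
hence so is the form
\[
\psi(z)\,\eta=T^e(zhv^q\,dt)=T^e(zhv^{q-1}\eta).
\]
As $X$ is normal, $\psi(z)$ is regular.
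\end{proof}

\section{Abstract Demazure varieties}\label{sec:BSDH}

Let $X$ be a BSDH $k$-variety of dimension $n$, with $D_i$, $C_i$ and
$\partial X$ as in the introduction. We verify the hypotheses of Theorem
\ref{thm:criterion} for $U=X\setminus\partial X$.

\subsection{Basic properties}
The divisor $D_i$ meets $C_i$ transversally in the origin and nowhere else. It
is pulled back from $X_i$, where the curves $C_j$ with $j>i$ are contracted.
Moreover, adjunction gives $(K_X+\partial X-D_i)\cdot C_i=\deg K_{C_i}=-2$.
Therefore
\begin{equation}\label{eq:intersect}
D_i\cdot C_i=1,\qquad D_i\cdot C_j=0\ \text{ for }j>i,\qquad
(K_X+\partial X)\cdot C_i=-1 .
\end{equation}

\begin{lemma}\label{lem:leading}
There is an isomorphism $U\simeq\Spec k[t_1,\dots,t_n]$ with the following
property. If $E$ is an effective divisor on $X$ that avoids the origin and has
degree $m$ on every $C_i$, then $E|_U$ has an equation with leading term
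$(t_1\cdots t_n)^m$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being empty. Let
$U'=\Spec k[t_1,\dots,t_{n-1}]$ be the complement of the boundary in $X_{n-1}$.
A $\bbP^1$-bundle with a section has structure group
$\mathbb G_a\rtimes\mathbb G_m$, and $\Pic(U')=H^1(U',\calO)=0$. So the preimage
of $U'$ in $X$ is $U'\times\bbP^1$, with $D_n$ as the section at infinity.
Taking $t_n$ to be the coordinate on $\bbP^1$, we get $U=\Spec k[t_1,\dots,t_n]$.

The curve $C_n$ is a fiber of $X\to X_{n-1}$, so $E$ has degree $m$ on all
fibers. On $U'\times\bbP^1$ it is therefore cut out by a binary form of degree
$m$. In other words, $E|_U$ has an equation
\[
P=P_mt_n^m+\dots+P_1t_n+P_0,\qquad P_j\in k[t_1,\dots,t_{n-1}],
\]
where $P_m$ is an equation of $E\cap D_n$ over $U'$. The divisor
$D_n\simeq X_{n-1}$ contains the origin and $C_1,\dots,C_{n-1}$, and these are
the origin and the distinguished curves of $X_{n-1}$. So $E$ restricts to an
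effective divisor on $X_{n-1}$ satisfying the same hypotheses. After scaling,
$P_m$ has leading term $(t_1\cdots t_{n-1})^m$, and the claim follows.
\end{proof}

\subsection{Global \texorpdfstring{$+$}{+}-regularity in the based case}
All that is left is to identify the divisor $B$.

\begin{proof}[Proof of Theorem \ref{thm:BSDH}]
Choose $m\ge1$ such that $m\theta$ is integral. By Lemma \ref{lem:leading}, it
has an equation $P$ on $U$ with leading term $(t_1\cdots t_n)^m$. The divisor
$B=\frac1m\dv(P\tau^m)$ agrees with $\theta$ on $U$, so
\[
B-(\partial X+\theta)=\sum_{i=1}^n\beta_iD_i\qquad\text{with }\beta_i\in\bbQ .
\]
Since $B\sim_\bbQ-K_X$, the left side has degree zero on every $C_j$ by
\eqref{eq:intersect}. The matrix $(D_i\cdot C_j)$ is unitriangular, so all
$\beta_i$ vanish and $B=\partial X+\theta$. Now apply Theorem
\ref{thm:criterion} and Lemma \ref{lem:plus}.
\end{proof}

As in \cite{CL25}, compatible splittings come for free.

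\begin{corollary}
A based BSDH $k$-variety has a $\varphi$-splitting that is compatible with every
$D_i$, and hence with all intersections and unions formed from them.
\end{corollary}

\begin{proof}
Take $\psi$ as in \eqref{eq:psi} for $\Delta=(1-p^{-1})\partial X$ and $D=0$.
Then $\psi_1(z)=\psi(z^{q/p})$ is a retraction of
$\calO_X\to\varphi_*\calO_X((p-1)\partial X)$. If $u$ is a local equation of
$D_i$ and $z$ is regular, then $\psi_1(uz)=u\,\psi_1(u^{1-p}z)$ lies in
$u\calO_X$.
\end{proof}

\section{Affine flag varieties}\label{sec:flags}

Let $k$ be algebraically closed, and let $\mathsf B\subset\mathsf P$ be the
positive loop group of an Iwahori model. A simple affine reflection $s$
determines a parahoric model with positive loop group
$\mathsf P_s\supset\mathsf B$. The flag variety of its special fiber is a
projective line with perfection $\mathsf P_s/\mathsf B$, and degrees on
$\mathsf P_s/\mathsf B$ are normalized by means of this line. The Demazure
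variety
\[
\mathsf S_{s_\bullet}=
\mathsf P_{s_1}\times^{\mathsf B}\dots\times^{\mathsf B}\mathsf P_{s_n}/\mathsf B
\]
is a tower of perfect $\bbP^1$-bundles with sections. The multiplication map
$\mu\colon\mathsf S_{s_\bullet}\to\mathsf G/\mathsf B$ identifies its $i$-th
distinguished curve with $\mathsf P_{s_i}/\mathsf B$.

The variety $\mathsf S^{\can}_{s_\bullet}$ in Theorem \ref{thm:Demazure} is the
one constructed in the proof of \cite[Lemma 3.15]{AGLR22}, see also
\cite[\S5.1]{CL25}. It is a BSDH variety with perfection $\mathsf S_{s_\bullet}$,
whose curves $C_i$ are the above projective lines without any Frobenius twist.
The hypothesis on the $\mathsf P$-action serves only to make this construction
possible. Since the construction is what defines the object in the statement, we
take it as given.

To see that theta divisors exist, we quote the same result as \cite{CL25}: by
He--Zhou \cite[Theorem 3.1]{HZ20}, the neutral component of
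$\mathsf G/\mathsf B$ carries an ample line bundle $\mathcal L$ of degree $1$ on
every $\mathsf P_s/\mathsf B$. (This is stated there for simply connected groups
and $F$ of characteristic $0$. See \cite[\S3]{HZ20} for the reduction to simply
connected groups and for equal characteristic.)

\begin{proof}[Proof of Theorem \ref{thm:Demazure}]
For some $l\ge1$, the line bundle $\mu^*\mathcal L^{\otimes l}$ has a section
that is nonzero at the origin. For large $q$, the $q$-th powers of the bundle
and of the section descend to $\mathsf S^{\can}_{s_\bullet}$. The zero divisor
of the descended section avoids the origin and has degree $lq$ on every $C_i$.
Dividing it by $lq$ gives a theta divisor, so $\mathsf S^{\can}_{s_\bullet}$ is
based. Theorem \ref{thm:BSDH} applies to this and to every other theta divisor.
\end{proof}

\begin{remark}
Global $\varphi$-regularity descends along a morphism $\pi\colon X\to S$ of
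projective varieties with $\pi_*\calO_X=\calO_S$, see \cite[Lemma 1.2]{LRPT06}.
The deperfected Schubert variety $\mathsf S_w^{\can}$ of \cite{CL25} is a Stein
factorization of $\mathsf S^{\can}_{s_\bullet}$. It is therefore globally
$\varphi$-regular, and globally $+$-regular by Lemma \ref{lem:plus}. We make no
claim about Witt Schubert varieties on which $\mathsf P$ does not act through
the mod $p$ fiber, whose $\varphi$-rationality is conjectured in \cite{CL25}.
\end{remark}

\end{document}
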